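\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\sa}{\mathfrak{sa}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Haus}{\operatorname{Haus}}
\newcommand{\Lprop}{\mathsf{\Lambda}^{\ast}}
\newcommand{\Lspec}{\mathsf{\Lambda}^{\mathsf{spec}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
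\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact criteria for convergence]{Exact criteria for the convergence of inductive sequences of spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L89, 46L87, 58B34}
\keywords{Spectral triples, spectral propinquity, bridge builders, twisted group C*-algebras, Bunce--Deddens algebras, noncommutative solenoids}

\begin{abstract}
We prove that an inductive sequence of metric spectral triples converges to its inductive limit for the spectral propinquity if, and only if, its Lipschitz balls converge for the Hausdorff distance of the limit C*-algebra. This gives a converse to the bridge builder theorem of Farsi, Latr\'emoli\`ere and Packer, and removes its isometry hypothesis. Under a core condition, classical Gromov--Hausdorff convergence of the state spaces already suffices. Without that condition, even propinquity zero at every stage does not. We also find the exact hypotheses under which an inductive sequence of quantum compact metric spaces has bridge builders. For twisted C*-algebras of increasing unions of groups, we replace commutativity and bounded doubling by the convergence of an explicit series, and we show that this condition cannot be weakened. It yields convergence for all Bunce--Deddens algebras, and a sharp threshold for noncommutative solenoids.
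\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spectral triple $(\A,\Hi,D)$ defines a seminorm $\Lip(a)=\|[D,a]\|$ on its C*-algebra and, by duality, a distance between states \cite{Connes}. The triple is called \emph{metric} when this distance induces the weak* topology, so that $(\A,\Lip)$ is a quantum compact metric space. Following Rieffel's work \cite{R04}, Latr\'emoli\`ere constructed two analogues of the Gromov--Hausdorff distance. The propinquity $\Lprop$ compares quantum compact metric spaces \cite{L15}. The spectral propinquity $\Lspec$ compares metric spectral triples, together with their Hilbert spaces and the unitary groups generated by their Dirac operators \cite{L22}.

Spectral triples also have inductive limits, introduced by Floricel and Ghorbanpour \cite{FG}, and one may ask when such a limit is a metric limit. Farsi, Latr\'emoli\`ere and Packer \cite{FLP} studied this question by means of \emph{bridge builders}. Let $B_n$ be the unit ball of the seminorm $\Lip_n$ on the $n$-th algebra $\A_n\subseteq\A_\infty$. A bridge builder is a $\ast$-automorphism $\pi$ of $\A_\infty$ such that $B_n$ converges to $\pi(B_\infty)$ for the Hausdorff distance. They proved three theorems.
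\begin{itemize}
\item When the $\Lip_n$ are uniformly equivalent to $\Lip_\infty$, bridge builders along subsequences characterize convergence for $\Lprop$.
\item A bridge builder which is a full quantum isometry is sufficient for convergence for $\Lspec$.
\item Certain triples over unions of Abelian groups converge for $\Lspec$, when an associated length function has bounded doubling.
\end{itemize}
The first theorem was made covariant in \cite{BCFL}, with the same uniform equivalence assumption. The second was applied to further triples on noncommutative solenoids in \cite{FLP2}, again using bounded doubling. More inductive systems of spectral triples appear in \cite{FM}. To our knowledge, no converse to the second theorem was known. In this paper we replace the hypotheses of all three theorems by exact ones.

\medskip

We begin with quantum compact metric spaces. Fix a state $\mu$ of $\A_\infty$. We call the sequence \emph{tight} if $\bigcup_n (B_n\cap\ker\mu)$ is totally bounded. We call it \emph{regular} if every self-adjoint element of $\A_\infty$ can be approximated to any given precision, for all large $n$, by elements of a fixed multiple of $B_n$. Uniform equivalence implies both properties.

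\begin{theorem*}[Theorem \ref{thm:A}]
Every subsequence of $(\A_n,\Lip_n)_{n\in\N}$ has a further subsequence with a bridge builder if, and only if, the sequence is tight, regular, and converges to $(\A_\infty,\Lip_\infty)$ for $\Lprop$.
\end{theorem*}

Our principal result concerns spectral triples. Here neither automorphisms nor subsequences are needed, and no comparison between the seminorms is assumed.

\begin{theorem*}[Theorem \ref{thm:B}]
Let a metric spectral triple $(\A_\infty,\Hi_\infty,D_\infty)$ be the inductive limit of metric spectral triples $(\A_n,\Hi_n,D_n)$, in the sense of Definition \ref{def:ind}. The following are equivalent:
\begin{itemize}
\item the sequence converges to $(\A_\infty,\Hi_\infty,D_\infty)$ for $\Lspec$;
\item there exists a bridge builder;
\item $B_n$ converges to $B_\infty$ for the Hausdorff distance.
\end{itemize}
If $\bigcup_n(\A_n\cap B_\infty)$ is dense in $B_\infty$, then these are also equivalent to each of the following: tightness; convergence for $\Lprop$; convergence of the state spaces, as bare metric spaces, for the classical Gromov--Hausdorff distance.
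\end{theorem*}

The density condition cannot be omitted from the last statement. In Example \ref{ex:counter}, every $(\A_n,\Lip_n)$ is fully quantum isometric to $(\A_\infty,\Lip_\infty)$, and yet the sequence does not converge for $\Lspec$.

\medskip

We then consider the triples of \cite{FLP} over a union $G=\bigcup_n G_n$ of groups. Their Dirac operator combines a length function $\ell$ with a function $F$ equal to $s_n$ on $G_n\setminus G_{n-1}$.

\begin{theorem*}[Simplified form of Theorem \ref{thm:C}]
Suppose that the indices $N_n=[G_n:G_0]$ are finite and that the triple over $C^*_{\mathrm{red}}(G_0,\sigma)$ is metric. If
\[
\sum_{j\geq1}\left(\frac{N_j}{\sum_{k<j}N_k(s_j-s_k)^2}\right)^{1/2}<\infty,
\]
then the triples over $C^*_{\mathrm{red}}(G_n,\sigma)$ and $C^*_{\mathrm{red}}(G,\sigma)$ are metric, and the former converge to the latter for $\Lspec$. Conversely, suppose that $G$ is amenable, $\sigma=1$, and $G$ lies within bounded $\ell$-distance of $G_0$. If the series diverges, then the triple over $C^*_{\mathrm{red}}(G)$ is not metric.
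\end{theorem*}

The first half does not require commutativity, amenability, bounded doubling, or the Hausdorff convergence of $G_n$ to $G$. For Bunce--Deddens algebras the criterion is exact for every scale $(s_n)$. It shows that the triples of \cite{FLP} converge for \emph{every} supernatural number, whereas only finitely many distinct primes were allowed there. Other metric spectral triples on these algebras are found in \cite{HSWZ}, and convergence for Rieffel's distance, with metrics not given by spectral triples, in \cite{ALR}. For noncommutative solenoids with any cocycle, the scale $s_n=n^\beta$ works exactly when $\beta>2$. For general cocycles and general scales we prove sufficiency only.

Deciding whether a length function gives a metric spectral triple is difficult in general: see \cite{R02,OR,CR,LW,AK} for positive results and \cite{Klisse} for a counterexample. The closest precedent for our estimates is the work of Christensen and Ivan on AF algebras \cite{CI}. They obtain sufficient conditions by bounding differences of successive conditional expectations by corners of a commutator. We follow that scheme, with an optimized bound and a matching lower bound. Our limiting arguments along tunnels adapt those of \cite{L15,L22,FLP}, with ultrafilters in place of diagonal extractions. Statement numbers for \cite{FLP} refer to its arXiv version.

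\section{A Characterization of the Existence of Bridge Builders}

We first determine when bridge builders exist. We then give a condition under which the identity is one as soon as the state spaces converge.

\subsection{Preliminaries: the Gromov--Hausdorff Propinquity}

We write $\sa(\A)$ for the self-adjoint part of a unital C*-algebra $\A$, and $\St(\A)$ for its state space. The space $\sa(\A)$ is a Jordan--Lie algebra for the products $\Re(ab)$ and $\Im(ab)$. Constants $\Omega\geq1$ and $\Omega'\geq0$ are fixed throughout.

\begin{definition}
A \emph{quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra and a seminorm on a dense Jordan--Lie subalgebra $\dom\Lip$ of $\sa(\A)$, extended by $\infty$ elsewhere, such that:
\begin{enumerate}
\item $\Lip$ has kernel $\R1$, and its unit ball $B$ is closed;
\item $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most $\Omega(\|a\|\Lip(b)+\Lip(a)\|b\|)+\Omega'\Lip(a)\Lip(b)$;
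\item $\mk(\varphi,\psi)=\sup_{a\in B}|\varphi(a)-\psi(a)|$ metrizes the weak* topology of $\St(\A)$.
\end{enumerate}
\end{definition}

Given (1), condition (3) holds if and only if $B\cap\ker\mu$ is compact for one, equivalently every, state $\mu$ \cite[Proposition 1.3]{OR}. Then the sets $\{a\in B:\|a\|\leq R\}$ are compact, and the norm on $B\cap\ker\mu$ is bounded by the diameter of $(\St(\A),\mk)$.

A \emph{quantum isometry} $\theta:(\D,\T)\to(\A,\Lip)$ is a surjective $\ast$-morphism such that $\Lip(a)=\inf\{\T(d):\theta(d)=a\}$ for all $a\in\sa(\A)$. It is \emph{full} if it is injective. Its dual map embeds $\St(\A)$ isometrically in $\St(\D)$ \cite{R04}. A \emph{tunnel} $(\D,\T,\theta,\psi)$ between two quantum compact metric spaces is a third one, with a quantum isometry onto each of them. Its \emph{extent} $\chi$ is the larger of the Hausdorff distances from $\St(\D)$ to the two embedded state spaces. The propinquity $\Lprop$ is the infimum of the extents of all tunnels. Evaluating on states gives
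\begin{equation}\label{eq:norm}
\|d\|-\chi\T(d)\leq\|\theta(d)\|\leq\|d\|\qquad(d\in\dom\T),
\end{equation}
and the same holds for $\psi$.

We will use the following classical fact: a map from a compact metric space to itself which does not decrease distances is a surjective isometry \cite[Section 1.6]{BBI}.

\begin{lemma}\label{lem:rigid}
Let $(\A,\Lip)$ be a quantum compact metric space, and let $\alpha:\A\to\A$ be an injective $\ast$-morphism with $\alpha(B)\subseteq B$. Then $\alpha(B)=B$, and $\alpha$ is a full quantum isometry.
\end{lemma}

\begin{proof}
For each $R$, the map $\alpha$ sends the compact set $\{a\in B:\|a\|\leq R\}$ isometrically into itself, hence onto itself. So $\alpha(B)=B$. The range of $\alpha$ is closed and contains the total set $B$, so $\alpha$ is onto.
\end{proof}

Below, $\U$ always denotes a free ultrafilter on $\N$, and $\Haus$ denotes the Hausdorff distance. A sequence of real numbers which tends to $0$ along every such $\U$ tends to $0$.

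\begin{lemma}\label{lem:haus}
Let $Y$ and $Y_n$ $(n\in\N)$ be nonempty subsets of a metric space, with $Y$ compact. Suppose that every sequence $y_n\in Y_n$ converges along $\U$ to a point of $Y$, and that every point of $Y$ is such a limit. Then $\lim_\U\Haus(Y_n,Y)=0$.
\end{lemma}

\begin{proof}
Choose $y_n\in Y_n$ with $\dist(y_n,Y)\geq\frac12\min\{1,\sup_{y\in Y_n}\dist(y,Y)\}$. The first assumption shows that this supremum tends to $0$ along $\U$. The second, applied to the points of a finite $\varepsilon$-net of $Y$, gives $\lim_\U\sup_{y\in Y}\dist(y,Y_n)\leq\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\subsection{Main result}

In this subsection $(\A_n,\Lip_n)$, for $n\in\N\cup\{\infty\}$, are quantum compact metric spaces, and $(\A_n)_{n\in\N}$ is an increasing sequence of C*-subalgebras of $\A_\infty$ which contain its unit and have dense union. We fix $\mu\in\St(\A_\infty)$ and set
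\[
B_n=\{a\in\sa(\A_n):\Lip_n(a)\leq1\},\qquad X_n=B_n\cap\ker\mu .
\]
Thus $X_n$ is compact and $B_n=X_n+\R1$.

\begin{definition}
A $\ast$-automorphism $\pi$ of $\A_\infty$ is a \emph{bridge builder} if $\Haus(B_n,\pi(B_\infty))\to0$. The sequence $(\A_n,\Lip_n)_{n\in\N}$ is \emph{tight} if $\bigcup_{n\in\N}X_n$ is totally bounded. It is \emph{regular} if
\[
\inf_{C>0}\ \limsup_{n\to\infty}\ \dist(a,CB_n)=0\qquad\text{for all }a\in\sa(\A_\infty).
\]
\end{definition}

The first notion is \cite[Definition 2.20]{FLP}, rewritten by homogeneity. By \cite[Proposition 2.21]{FLP}, the existence of a bridge builder implies that $\Lprop((\A_n,\Lip_n),(\A_\infty,\Lip_\infty))\to0$.

\begin{lemma}\label{lem:lift}
Let $(\D_n,\T_n,\theta_n,\psi_n)$ be tunnels from $(\A_n,\Lip_n)$ to $(\A_\infty,\Lip_\infty)$ whose extents $\chi_n$ tend to $0$. Let $\mathcal J$ be the Jordan--Lie algebra of sequences $d=(d_n)$, with $d_n\in\dom\T_n$, such that $\sup_n(\|d_n\|+\T_n(d_n))<\infty$.
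\begin{enumerate}
\item For $d\in\mathcal J$, the norm limit $\psi_\U(d)=\lim_\U\psi_n(d_n)$ exists, and $\|\psi_\U(d)\|=\lim_\U\|\theta_n(d_n)\|$.
\item Every bounded sequence $b_n\in B_n$ is of the form $(\theta_n(d_n))$ for some $d\in\mathcal J$ with $\psi_\U(d)\in B_\infty$.
\item Every $a\in B_\infty$ equals $\psi_\U(d)$ for some $d\in\mathcal J$ with $\theta_n(d_n)\in B_n$ for all $n$.
\item The set $\bigcup_nX_n$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The Leibniz inequality shows that $\mathcal J$ is closed under both products.

(1) The elements $\psi_n(d_n)$ are bounded for both the norm and $\Lip_\infty$, so they lie in a compact set. The equality of norms follows from \eqref{eq:norm}.

(2) Lift $b_n$ to $d_n$ with $\T_n(d_n)\leq1+2^{-n}$. By \eqref{eq:norm}, $d\in\mathcal J$. Since $B_\infty$ is closed, $\psi_\U(d)\in B_\infty$.

(3) Lift $a$ to an element of $\D_n$ of seminorm at most $1+2^{-n}$, and divide that lift by $1+2^{-n}$.

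(4) Let $\delta$ be the diameter of $\St(\A_\infty)$. Lift $x\in X_n$ to $e\in\D_n$ with $\T_n(e)\leq2$, and put $t=\mu(\psi_n(e))$. Then $\|\psi_n(e-t1)\|\leq2\delta$, so $\|x-t1\|\leq2\delta+2\chi_n$ by \eqref{eq:norm}. As $\mu(x)=0$, we get $\|x\|\leq4\delta+4\chi_n$.
\end{proof}

\begin{theorem}\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item Every subsequence of $(\A_n,\Lip_n)_{n\in\N}$ has a further subsequence which admits a bridge builder.
\item The sequence is tight, regular, and converges to $(\A_\infty,\Lip_\infty)$ for $\Lprop$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Every subsequence has a further subsequence converging to $(\A_\infty,\Lip_\infty)$, so the whole sequence converges.

To prove tightness, let $x_k\in X_{n_k}$. We must find a convergent subsequence. This is clear if some index $n_k$ is repeated infinitely often. Otherwise we may assume that $(n_k)$ is strictly increasing and has a bridge builder $\pi$. Then the distance from $x_k$ to the compact set $\pi(B_\infty)\cap\ker\mu$ tends to $0$, which suffices.

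If regularity fails, there are $a$, $\varepsilon>0$ and a strictly increasing sequence $(n_k)$ with $\dist(a,kB_{n_k})\geq\varepsilon$. Let $\pi$ be a bridge builder for a further subsequence. By density, $\dist(a,C\pi(B_\infty))<\varepsilon$ for some $C$. So $\dist(a,CB_{n_k})<\varepsilon$ for infinitely many $k$. This is a contradiction, since $CB_{n_k}\subseteq kB_{n_k}$ for $k\geq C$.

Assume (2). These conditions pass to subsequences, so it is enough to find one subsequence with a bridge builder. Choose tunnels as in Lemma \ref{lem:lift}. By tightness, the norm limit $\theta_\U(d)=\lim_\U\theta_n(d_n)$ exists for every $d\in\mathcal J$. The maps $\theta_\U$ and $\psi_\U$ are unital Jordan--Lie morphisms, $\|\theta_\U(d)\|=\|\psi_\U(d)\|$, and $\psi_\U$ has dense range in $\sa(\A_\infty)$. Hence $\psi_\U(d)\mapsto\theta_\U(d)$ is well defined and extends to an isometric Jordan--Lie endomorphism of $\sa(\A_\infty)$. Its complex linear extension $\pi$ is an injective unital $\ast$-morphism, because $ab=\Re(ab)+i\Im(ab)$.

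Let $a\in\sa(\A_\infty)$ and $\varepsilon>0$. By regularity there are $C$ and $b_n\in CB_n$ with $\|a-b_n\|<\varepsilon$ for all large $n$. By Lemma \ref{lem:lift}(2), $\lim_\U b_n$ is in the range of $\pi$. So this closed range is dense, and $\pi$ is an automorphism.

By Lemma \ref{lem:lift}(2,3), $\pi(B_\infty)$ is the set of $\U$-limits of bounded sequences $b_n\in B_n$. Subtracting $\mu(b_n)1$, we see that the compact set $Y=\pi(B_\infty)\cap\ker\mu$ is the set of $\U$-limits of sequences $x_n\in X_n$. Lemma \ref{lem:haus} gives $\lim_\U\Haus(X_n,Y)=0$. Since $\Haus(B_n,\pi(B_\infty))\leq\Haus(X_n,Y)$, the map $\pi$ is a bridge builder for a subsequence.
\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 2.22]{FLP} is $M^{-1}\Lip_n\leq\Lip_\infty\leq M\Lip_n$, used in its proof as an inequality between $[0,\infty]$-valued functions on $\sa(\A_n)$. It gives $X_n\subseteq MX_\infty$, hence tightness. It also gives $\Lip_n\leq M^2\Lip_m$ on $\dom\Lip_m$ for $n\geq m$, hence regularity. So Theorem \ref{thm:A} contains that result. Neither property is redundant: \cite[Example 2.30]{FLP} is tight and convergent, Example \ref{ex:counter} below is regular and convergent, and neither has a bridge builder.
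\end{remark}

If $B_\infty$ can be approximated from the balls $B_n$, a much weaker form of convergence is enough.

\begin{theorem}\label{thm:GH}
Suppose that $\dist(a,B_n)\to0$ for every $a\in B_\infty$. If $(\St(\A_n),\mk_n)$ converges to $(\St(\A_\infty),\mk_\infty)$ for the classical Gromov--Hausdorff distance, then $\Haus(B_n,B_\infty)\to0$.
\end{theorem}

\begin{proof}
Fix $\U$. We apply $\mk_n$ to states of $\A_\infty$ by restricting them to $\A_n$. Approximating each $a\in B_\infty$ by elements of $B_n$, we obtain
\begin{equation}\label{eq:lsc}
\mk_\infty(\lim\nolimits_\U\varphi_n,\psi)\leq\lim\nolimits_\U\mk_n(\varphi_n,\psi)
\end{equation}
for all states $\varphi_n,\psi$ of $\A_\infty$.

There are maps $f_n:\St(\A_n)\to\St(\A_\infty)$ whose distortions tend to $0$. Set $f(\varphi)=\lim_\U f_n(\varphi|_{\A_n})$. Then
\[
\mk_\infty(f(\varphi),f(\psi))=\lim\nolimits_\U\mk_n(\varphi,\psi)\geq\mk_\infty(\varphi,\psi).
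\]
So $f$ is a surjective isometry of $\St(\A_\infty)$, and $\lim_\U\mk_n(\varphi,\psi)=\mk_\infty(\varphi,\psi)$.

Let $(\varphi_n)$ be any sequence in $\St(\A_\infty)$, with $\U$-limit $\varphi$. As $f$ is onto, $\lim_\U f_n(\varphi_n|_{\A_n})=f(\psi)$ for some $\psi$. Then $\lim_\U\mk_n(\varphi_n,\psi)=0$, and \eqref{eq:lsc} forces $\psi=\varphi$. Thus
\begin{equation}\label{eq:equi}
\lim\nolimits_\U\mk_n(\varphi_n,\varphi)=0 .
\end{equation}

Now let $x_n\in X_n$. This sequence is bounded, because the diameters of the state spaces are. The function $\varphi\mapsto\lim_\U\varphi(x_n)$ is affine and $1$-Lipschitz for $\mk_\infty$. It is therefore weak* continuous, and so it is the evaluation at some $x\in\sa(\A_\infty)$. Since $B_\infty$ is closed, the bipolar theorem gives $\Lip_\infty(x)\leq1$ (see \cite[Theorem 4.1]{R99}). So $x\in X_\infty$.

Choose states $\varphi_n$ with $|\varphi_n(x_n-x)|=\|x_n-x\|$, and let $\varphi=\lim_\U\varphi_n$. Then
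\[
\|x_n-x\|\leq\mk_n(\varphi_n,\varphi)+|\varphi(x_n-x)|+|\varphi(x)-\varphi_n(x)|,
\]
which tends to $0$ along $\U$ by \eqref{eq:equi}. Conversely, every point of $X_\infty$ is a limit of points of $X_n$ by hypothesis. Lemma \ref{lem:haus} gives $\lim_\U\Haus(X_n,X_\infty)=0$, and $\U$ was arbitrary.
\end{proof}

\section{A Characterization of Convergence for the Spectral Propinquity}

A spectral triple $(\A,\Hi,D)$ consists of a unital C*-algebra acting faithfully and unitally on $\Hi$, and a self-adjoint operator $D$ with compact resolvent. The elements of $\A$ which preserve $\dom D$ and have bounded commutator with $D$ are required to be dense. We set $\Lip(a)=\|[D,a]\|$ for such elements, and $\Lip(a)=\infty$ otherwise. On $\sa(\A)$ this seminorm is always Leibniz, with closed unit ball. The triple is \emph{metric} when $(\A,\Lip)$ is a quantum compact metric space.

\subsection{Preliminaries: the Spectral Propinquity}

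The norm $\DN(\xi)=\|\xi\|+\|D\xi\|$ on $\dom D$ has closed balls which are compact in $\Hi$. A \emph{metrical tunnel} between metric spectral triples $(\A_1,\Hi_1,D_1)$ and $(\A_2,\Hi_2,D_2)$ consists of:
\begin{itemize}
\item a tunnel $(\D,\T,\theta,\psi)$ from $(\A_1,\Lip_1)$ to $(\A_2,\Lip_2)$;
\item a tunnel from $\C$ to $\C$, with algebra $\mathfrak E$;
\item a $\D$-$\mathfrak E$ C*-correspondence with a densely defined norm $\TN$, and compatible linear maps $\Theta$ and $\Psi$ onto $\Hi_1$ and $\Hi_2$.
\end{itemize}
The spectral propinquity is the infimum of $\sqrt2/2$ and of those $\varepsilon$ for which some metrical tunnel has extent and $\varepsilon$-reach less than $\varepsilon$. See \cite{L22} or \cite[Definitions 3.6--3.13]{FLP}. The Leibniz constants for modules are fixed and at least $2$, and we let $K$ be the larger one.

We need only the following consequences of the definitions. If $\Lspec<\varepsilon<\sqrt2/2$, then there is a metrical tunnel such that $(\D,\T,\theta,\psi)$ has extent less than $\varepsilon$ and, for $d\in\dom\T$ and $\omega,\omega'\in\dom\TN$:
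\begin{enumerate}
\item[(S1)] $\Theta(d\omega)=\theta(d)\Theta\omega$, $\Psi(d\omega)=\psi(d)\Psi\omega$, and $\TN(d\omega)\leq K(\|d\|+\T(d))\TN(\omega)$.
\item[(S2)] $\Theta$ maps $\dom\TN$ onto $\dom D_1$, and $\DN_1(\xi)=\inf\{\TN(\omega):\Theta\omega=\xi\}$. The same holds for $\Psi$ and $D_2$.
\item[(S3)] $|\langle\Theta\omega,\Theta\omega'\rangle-\langle\Psi\omega,\Psi\omega'\rangle|\leq2K\varepsilon\,\TN(\omega)\TN(\omega')$.
\item[(S4)] If $\DN_2(\xi)\leq1$, there is $\eta$ with $\DN_1(\eta)\leq1$ such that, for all $\omega$ and all $t\in[0,1/\varepsilon]$,
\[
|\langle e^{itD_1}\eta,\Theta\omega\rangle-\langle e^{itD_2}\xi,\Psi\omega\rangle|\leq\varepsilon\,\TN(\omega).
\]
\end{enumerate}
Items (S1) and (S2) are part of the definition of a metrical tunnel, and (S4) is the bound on the reach. For (S3), the two inner products are the values at $\langle\omega,\omega'\rangle$ of two characters of $\mathfrak E$ at distance less than $\varepsilon$. The real and imaginary parts of $\langle\omega,\omega'\rangle$ have Lipschitz seminorm at most $K\,\TN(\omega)\TN(\omega')$.

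\subsection{Preliminaries: Inductive Limits of Spectral Triples}

\begin{definition}\label{def:ind}
A spectral triple $(\A_\infty,\Hi_\infty,D_\infty)$ is the \emph{inductive limit} of spectral triples $(\A_n,\Hi_n,D_n)_{n\in\N}$ when:
\begin{enumerate}
\item $(\A_n)$ is an increasing sequence of C*-subalgebras of $\A_\infty$, containing its unit, with dense union;
\item $(\Hi_n)$ is an increasing sequence of closed subspaces of $\Hi_\infty$ with dense union, and $\A_n$ acts on $\Hi_n$ by restriction;
\item $D_n$ is a restriction of $D_\infty$;
\item $\bigcup_n(\A_n\cap\dom\Lip_\infty)$ is dense in $\sa(\A_\infty)$.
\end{enumerate}
\end{definition}

Conditions (1)--(3) are those of \cite[Definition 3.15]{FLP}. Condition (4) is automatic when the inclusions into the limit are morphisms of spectral triples in the sense of \cite{FG} (see \cite[Definition 3.14]{FLP}), since then $\dom\Lip_n\subseteq\dom\Lip_\infty$.

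The resolvents $(D_\infty\pm i)^{-1}$ restrict to $(D_n\pm i)^{-1}$ on $\Hi_n$, so $\Hi_n$ reduces $D_\infty$. Consequently $\bigcup_n\dom D_n$ is a core for $D_\infty$, and
\begin{equation}\label{eq:mono}
\Lip_n\leq\Lip_\infty\quad\text{on }\A_n .
\end{equation}

We will use the following result in the case $\pi=\mathrm{id}$.

\begin{theorem}[{\cite[Theorem 3.17]{FLP}}]\label{thm:FLP}
Suppose that all the triples in Definition \ref{def:ind} are metric, and that some bridge builder $\pi$ is a full quantum isometry of $(\A_\infty,\Lip_\infty)$. Then $\Lspec((\A_n,\Hi_n,D_n),(\A_\infty,\Hi_\infty,D_\infty))\to0$.
\end{theorem}

\subsection{Main result}

In this subsection all the triples are metric, and we keep the notation $B_n$, $X_n$. We first show that the isometry hypothesis in Theorem \ref{thm:FLP} always holds. This step does not use condition (4).

\begin{proposition}\label{prop:auto}
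If $b_k\in B_{n_k}$, with $n_k\to\infty$, and $b_k\to b$ in norm, then $b\in B_\infty$. Every bridge builder $\pi$, for the sequence or for a subsequence, is a full quantum isometry. In particular $\pi(B_\infty)=B_\infty$.
\end{proposition}

\begin{proof}
For $\xi,\eta\in\dom D_m$ and $n_k\geq m$, we have
\[
|\langle b_k\xi,D_\infty\eta\rangle-\langle D_\infty\xi,b_k\eta\rangle|=|\langle[D_{n_k},b_k]\xi,\eta\rangle|\leq\|\xi\|\,\|\eta\| .
\]
This bound passes to $b$, and then from the core $\bigcup_m\dom D_m$ to all $\xi,\eta\in\dom D_\infty$. As $D_\infty$ is self-adjoint, $b$ preserves $\dom D_\infty$ and $\Lip_\infty(b)\leq1$.

Every element of $\pi(B_\infty)$ is such a limit, so $\pi(B_\infty)\subseteq B_\infty$. Lemma \ref{lem:rigid} completes the proof.
\end{proof}

\begin{theorem}\label{thm:B}
Let a metric spectral triple $(\A_\infty,\Hi_\infty,D_\infty)$ be the inductive limit of metric spectral triples $(\A_n,\Hi_n,D_n)_{n\in\N}$. The following are equivalent.
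\begin{enumerate}
\item $\Lspec((\A_n,\Hi_n,D_n),(\A_\infty,\Hi_\infty,D_\infty))\to0$.
\item There exists a bridge builder.
\item $\Haus(B_n,B_\infty)\to0$.
\item The sequence is tight, and $\Lprop((\A_n,\Lip_n),(\A_\infty,\Lip_\infty))\to0$.
\end{enumerate}
Assume in addition the \emph{core condition}, that $\bigcup_n(\A_n\cap B_\infty)$ is dense in $B_\infty$. Then each of the following is also equivalent to \textup{(1)}.
\begin{enumerate}
\setcounter{enumi}{4}
\item The sequence is tight.
\item $\Lprop((\A_n,\Lip_n),(\A_\infty,\Lip_\infty))\to0$.
\item $(\St(\A_n),\mk_n)$ converges to $(\St(\A_\infty),\mk_\infty)$ for the classical Gromov--Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (3) says that the identity is a bridge builder. So (3) implies (2), it implies (1) by Theorem \ref{thm:FLP}, and it implies (4) by Theorem \ref{thm:A}. Proposition \ref{prop:auto} shows that (2) implies (3).

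Assume (4). The sequence is regular, by \eqref{eq:mono} and condition (4) of Definition \ref{def:ind}. By Theorem \ref{thm:A} and Proposition \ref{prop:auto}, every subsequence has a further subsequence along which $\Haus(B_n,B_\infty)\to0$. This gives (3).

\medskip

We now prove that (1) implies (3). Write $D=D_\infty$. After discarding finitely many terms, choose $\varepsilon_n\to0$ and metrical tunnels from the $n$-th triple to the limit which satisfy (S1)--(S4) for $\varepsilon_n$. We index their data by $n$. Fix $\U$, and use the notation of Lemma \ref{lem:lift}.

\smallskip\noindent\emph{Step 1: a unitary $W$ on $\Hi_\infty$.}
Let $\mathcal V$ be the vector space of sequences $\omega=(\omega_n)$ with $\sup_n\TN_n(\omega_n)<\infty$. The norm $\DN_n$ is a restriction of $\DN_\infty$. So by (S2), the vectors $\Psi_n\omega_n$ and $\Theta_n\omega_n$ lie in one compact subset of $\Hi_\infty$. Hence the norm limits
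\[
\Psi_\U\omega=\lim\nolimits_\U\Psi_n\omega_n,\qquad\Theta_\U\omega=\lim\nolimits_\U\Theta_n\omega_n
\]
exist. By (S3), $\|\Psi_\U\omega\|=\|\Theta_\U\omega\|$. By (S2), the range of $\Psi_\U$ contains $\dom D$, and the range of $\Theta_\U$ contains $\bigcup_m\dom D_m$. Both ranges are dense, so there is a unitary $W$ with $W\Psi_\U=\Theta_\U$.

\smallskip\noindent\emph{Step 2: $W$ commutes with $D$.}
Let $\DN_\infty(\xi)\leq1$. Take $\eta_n$ as in (S4), and let $\eta=\lim_\U\eta_n$, which exists by compactness. Since $e^{itD_n}\eta_n=e^{itD}\eta_n$, passing to the limit in (S4) gives
\[
\langle e^{itD}\eta,W\Psi_\U\omega\rangle=\langle e^{itD}\xi,\Psi_\U\omega\rangle\qquad(t\geq0,\ \omega\in\mathcal V).
\]
Thus $W^*e^{itD}\eta=e^{itD}\xi$. The case $t=0$ gives $\eta=W\xi$. Therefore $W^*e^{itD}W=e^{itD}$ for $t\geq0$, and for all $t$ by taking adjoints. So $W^*DW=D$.

\smallskip\noindent\emph{Step 3: strong limits.}
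Let $d\in\mathcal J$, $a=\psi_\U(d)$ and $b_n=\theta_n(d_n)$. For $\omega\in\mathcal V$, (S1) shows that $d\omega=(d_n\omega_n)\in\mathcal V$ and $\Psi_\U(d\omega)=a\Psi_\U\omega$. The $b_n$ are uniformly bounded operators on $\Hi_\infty$, so
\[
\lim\nolimits_\U b_n\Theta_\U\omega=\lim\nolimits_\U b_n\Theta_n\omega_n=\Theta_\U(d\omega)=Wa\Psi_\U\omega=WaW^*\Theta_\U\omega .
\]
Hence $b_n\to WaW^*$ strongly along $\U$. Combining this with Lemma \ref{lem:lift}(1--3), we obtain:
\begin{itemize}
\item[$(\ast)$] Every bounded sequence $b_n\in B_n$ has a strong limit $b\in WB_\infty W^*$ along $\U$, and $\|b\|=\lim_\U\|b_n\|$. Every element of $WB_\infty W^*$ is such a limit.
\end{itemize}

\smallskip\noindent\emph{Step 4: $WB_\infty W^*=B_\infty$.}
Let $c\in\A_m\cap B_\infty$. By \eqref{eq:mono}, $c\in B_n$ for all $n\geq m$. Applying $(\ast)$ to this eventually constant sequence gives $W^*cW\in\A_\infty$. Such elements $c$ span a dense subspace of $\A_\infty$, by condition (4) of Definition \ref{def:ind}. So $\alpha(a)=W^*aW$ defines an injective $\ast$-endomorphism of $\A_\infty$. By Step 2, $\alpha(B_\infty)\subseteq B_\infty$. Lemma \ref{lem:rigid} now gives $\alpha(B_\infty)=B_\infty$.

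\smallskip\noindent\emph{Step 5: norm limits.}
Let $b_n$ and $b$ be as in $(\ast)$, so that $b\in B_\infty$ by Step 4. Given $\varepsilon>0$, choose $m$ and $c\in\A_m\cap\dom\Lip_\infty$ with $\|b-c\|<\varepsilon$. For $n\geq m$ we have $b_n-c\in(1+\Lip_\infty(c))B_n$. Applying $(\ast)$ to a multiple of this sequence gives
\[
\lim\nolimits_\U\|b_n-c\|=\|b-c\|<\varepsilon .
\]
So $\lim_\U\|b_n-b\|\leq2\varepsilon$. Thus the limits in $(\ast)$ are norm limits.

By Lemma \ref{lem:lift}(4), every sequence $x_n\in X_n$ is bounded, so it converges in norm along $\U$ to a point of $X_\infty$. Every point of $X_\infty$ arises in this way, by $(\ast)$ and Step 4, after subtracting $\mu(b_n)1$. Lemma \ref{lem:haus} gives $\lim_\U\Haus(X_n,X_\infty)=0$. As $\U$ was arbitrary, (3) holds.

\medskip

Finally, assume the core condition. By \eqref{eq:mono}, $\dist(a,B_n)\to0$ for every $a\in B_\infty$. Clearly (4) implies (5) and (6). Statement (6) implies (7), since tunnels embed state spaces isometrically, and (7) implies (3) by Theorem \ref{thm:GH}. If (5) holds, every sequence $x_n\in X_n$ converges along any $\U$, and its limit lies in $X_\infty$ by Proposition \ref{prop:auto}. Lemma \ref{lem:haus} again gives (3).
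\end{proof}

The next example shows that (6) does not imply (1) without the core condition. It uses the sums of two-dimensional triples of Christensen and Ivan \cite{CI2}. Each stage loses length along a Cantor set and regains it near an endpoint.

\begin{example}\label{ex:counter}
Let $(K_n)$ be a decreasing sequence of finite unions of closed subintervals of $[0,\frac12]$, whose intersection is nowhere dense and has measure $\frac14$. Put $t_n=1-2^{-n-1}$ and $J_n=[t_n,t_{n+1}]$. Define $w_n$ on $[0,1]$ to be $0$ on $K_n\cup(t_{n+1},1]$, a constant $C_n$ on $J_n\setminus K_n$, and $1$ elsewhere. We choose $C_n$ so that $\int_0^1w_n=1$, that is,
\[
C_n|J_n|=1-t_n+|K_n| .
\]
Then $C_n\geq1$ and $C_n|J_n|\geq\frac14$. Let $\phi_n(x)=\int_0^xw_n$, and set
\[
\A_\infty=C([0,1]),\qquad\A_n=\{g\circ\phi_n:g\in C([0,1])\}.
\]
The algebra $\A_n$ consists of the continuous functions which are constant on each component of $K_n\cup[t_{n+1},1]$. These algebras increase. Their union separates points, so it is dense.

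Let $\mathcal E_n$ be the set of triples $(x,y,r)$, with $0\leq x<y$ rational, such that either
\begin{itemize}
\item $y\leq t_n$ and $r=y-x$, or
\item $x,y\in J_k$ for some $k\leq n$, and $r=C_k(y-x)$.
\end{itemize}
These sets increase. Enumerate $\mathcal E_\infty=\bigcup_n\mathcal E_n$ as $e_1,e_2,\dots$. To $e_i=(x,y,r)$ attach a copy of $\C^2$, on which a function $f$ and the Dirac operator act by
\[
\begin{pmatrix}f(x)&0\\0&f(y)\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}i+1/r&1/r\\1/r&i+1/r\end{pmatrix}.
\]
Here $i$ is the index of $e_i$. The eigenvalues of the second matrix are at least $i$, and the commutator has norm $|f(x)-f(y)|/r$. Let $(\Hi_n,D_n)$ be the direct sum over $\mathcal E_n$, for $n\in\N\cup\{\infty\}$. Then $D_n$ has compact resolvent, and $\A_n$ acts faithfully on $\Hi_n$.

Write $\operatorname{Lip}$ for the usual Lipschitz constant. Since every $C_k\geq1$, we have $\Lip_\infty=\operatorname{Lip}$. For $f=g\circ\phi_n$,
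\[
\Lip_n(f)=\max\left\{\operatorname{Lip}(f|_{[0,t_n]}),\,C_n^{-1}\operatorname{Lip}(f|_{J_n})\right\}=\operatorname{Lip}(g).
\]
So all these triples are metric, and $\dom\Lip_n\subseteq\dom\Lip_{n+1}\subseteq\dom\Lip_\infty$. They satisfy Definition \ref{def:ind}. Moreover $g\mapsto g\circ\phi_n$ is a full quantum isometry, so
\[
\Lprop((\A_n,\Lip_n),(\A_\infty,\Lip_\infty))=0\qquad\text{for every }n .
\]
On the other hand, $\phi_n\in B_n$ increases by at least $\frac14$ across $J_n$, while an element of $B_\infty$ varies there by at most $2^{-n-2}$. Hence $\liminf_n\Haus(B_n,B_\infty)\geq\frac18$. By Theorem \ref{thm:B}, no subsequence converges to $(\A_\infty,\Hi_\infty,D_\infty)$ for $\Lspec$.
\end{example}

\section{Spectral Triples on Twisted Group C*-algebras}

We apply Theorem \ref{thm:B} to the triples of \cite[Section 4]{FLP}. The core condition always holds for them, so the task is to prove tightness.

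\subsection{The Spectral Triples}

We fix the following data.
\begin{itemize}
\item A discrete group $G=G_\infty$, which is the union of subgroups $G_0\subsetneq G_1\subsetneq\cdots$ with $N_n=[G_n:G_0]<\infty$. Note that $N_{n+1}\geq2N_n$.
\item A normalized $2$-cocycle $\sigma$ on $G$ with values in the unit circle.
\item A symmetric, subadditive function $\ell:G\to[0,\infty)$ with $\ell(1)=0$, whose balls in $G_0$ are finite. Its balls in each $G_n$ are then finite.
\item A \emph{scale} $0\leq s_0<s_1<\cdots$ tending to $\infty$, and a function $F$ on $G$ which equals $s_n$ on $G_n\setminus G_{n-1}$ for $n\geq1$ and takes values in $[0,s_0]$ on $G_0$.
\item Anticommuting self-adjoint unitaries $\gamma_1,\gamma_2$ on a nonzero finite dimensional Hilbert space $E$.
\end{itemize}
Let $\lambda(g)\delta_y=\sigma(g,y)\delta_{gy}$, and let $M_f$ denote multiplication by $f$. For $n\in\N\cup\{\infty\}$, set
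\[
\A_n=C^*_{\mathrm{red}}(G_n,\sigma)\subseteq\A_\infty,\qquad\Hi_n=\ell^2(G_n)\otimes E,\qquad D_n=M_\ell\otimes\gamma_1+M_F\otimes\gamma_2 .
\]
We take for $\mu$ the canonical trace.

We have $D_n^2=M_{\ell^2+F^2}\otimes1$, so $D_n$ has compact resolvent. For $g\in G_m$ and $y\in G$, we have $|\ell(gy)-\ell(y)|\leq\ell(g)$ and $|F(gy)-F(y)|\leq s_m$. So each $\lambda(g)$ has bounded commutator with $D_\infty$, and we are in the situation of Definition \ref{def:ind}.

Finitely supported vectors form a core for $D_n$, so we may compute all commutators as matrices indexed by $G_n$. Taking anticommutators with $\gamma_1$ and $\gamma_2$, as in \cite[Lemma 4.7]{FLP}, gives the following for $a\in\A_n$, with norms taken on $\ell^2(G_n)$:
\begin{equation}\label{eq:split}
\max\{\|[M_\ell,a]\|,\|[M_F,a]\|\}\leq\Lip_n(a)\leq\|[M_\ell,a]\|+\|[M_F,a]\| .
\end{equation}

Let $E_m:\A_\infty\to\A_m$ be the conditional expectation which restricts Fourier coefficients to $G_m$. It preserves $\mu$, and $E_ma\to a$ in norm for all $a$.

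\begin{lemma}\label{lem:core}
For $m\leq n\leq\infty$ and $a\in\A_n$, we have $\Lip_m(E_ma)\leq\Lip_n(E_ma)\leq\Lip_n(a)$. In particular, the core condition holds.
\end{lemma}

\begin{proof}
The $(x,y)$ entry of $a$ is a Fourier coefficient at $xy^{-1}$, up to a phase. So $E_ma$ is the block diagonal part of $a$ for the partition of $G_n$ into cosets $G_mh$. The operator $D_n$ respects these blocks. Hence $[D_n,E_ma]$ is the block diagonal part of $[D_n,a]$, and its block at $G_m$ is $[D_m,E_ma]$. For $a\in B_\infty$, the elements $E_ma\in\A_m\cap B_\infty$ converge to $a$.
\end{proof}

For any sequence $N=(N_j)$ of positive numbers with $N_{j+1}\geq2N_j$, and for $j\geq1$, define
\[
\Phi_j=\Big(\sum_{k<j}N_k(s_j-s_k)^2\Big)^{1/2},\qquad c_j=\frac{N_j^{1/2}}{\Phi_j},\qquad\Sigma(N,s)=\sum_{j\geq1}c_j .
\]

The averaging in the next proof is a weighted form of the Pimsner--Popa inequality \cite{PP}.

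\begin{lemma}\label{lem:upper}
If $1\leq j\leq n\leq\infty$, with $j$ finite, and $a\in B_n$, then $\|E_ja-E_{j-1}a\|\leq\sqrt2\,c_j$.
\end{lemma}

\begin{proof}
Let $b=E_ja-E_{j-1}a$, acting on $\ell^2(G_j)$, and let $u=(s_j-F)1_{G_{j-1}}$. For $y\in G_{j-1}$, the entry $b_{xy}$ vanishes when $x\in G_{j-1}$, and equals $a_{xy}$ when $x\in G_j\setminus G_{j-1}$. So $bM_u$ is a corner of $[M_F,a]$, and $\|bM_u\|\leq1$ by \eqref{eq:split}.

With the conventions $G_{-1}=\emptyset$ and $N_{-1}=0$, let $v$ be equal to $s_j-s_k$ on $G_k\setminus G_{k-1}$ for $0\leq k\leq j$. Then $0\leq v\leq u$, so $\|bM_v\|\leq1$. Also, $v$ is constant on each coset $xG_0$.

For $h\in G_j$, the unitary $R_h\delta_y=\sigma(y,h)\delta_{yh}$ commutes with $\A_j$, and $R_h^*M_vR_h=M_{v(\cdot\,h)}$. Therefore $bM_{v(\cdot\,h)}^2b^*\leq1$. Let $h$ run over representatives of the $N_j$ cosets in $G_j/G_0$. For each $x\in G_j$, the cosets $xhG_0$ also run over $G_j/G_0$, so
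\[
\sum_hv(xh)^2=\sum_{k<j}(N_k-N_{k-1})(s_j-s_k)^2\geq\tfrac12\Phi_j^2 .
\]
Summing the operator inequalities over $h$ gives $\frac12\Phi_j^2\,bb^*\leq N_j$.
\end{proof}

To show that this bound is optimal, we need a numerical lemma.

\begin{lemma}\label{lem:select}
If $\Sigma(N,s)=\infty$, then there are $j_1<j_2<\cdots$ such that $\sum_pc_{j_p}=\infty$ and the matrix
\[
w_p(k)=\frac{N_k^{1/2}\max\{s_{j_p}-s_k,0\}}{\Phi_{j_p}}\qquad(p\geq1,\ k\geq0)
\]
defines a bounded operator between $\ell^2$ spaces.
\end{lemma}

\begin{proof}
The sequence $(\Phi_j)$ increases to $\infty$. From each nonempty set $I=\{j:2^i\leq\Phi_j<2^{i+1}\}$, with $i\in\Z$, select its largest element $j^*$. Since $N_{j+1}\geq2N_j$,
\[
\sum_{j\in I}c_j\leq\frac{2^{-i}N_{j^*}^{1/2}}{1-2^{-1/2}}\leq7c_{j^*}.
\]
So the selected indices $j_1<j_2<\cdots$ satisfy $\sum_pc_{j_p}=\infty$. They also satisfy $\Phi_{j_m}/\Phi_{j_q}\leq2^{1-(q-m)}$ for $m<q$.

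Each row $w_p$ is a unit vector supported on $\{k<j_p\}$. Let $p<q$ and $m=\lfloor(p+q)/2\rfloor$, so that $p\leq m<q$. Write $s_{j_q}-s_k=(s_{j_q}-s_{j_m})+(s_{j_m}-s_k)$. We have $\sum_{k<j_p}N_k\leq N_{j_p}$ and $\Phi_{j_q}\geq N_{j_m}^{1/2}(s_{j_q}-s_{j_m})$. The Cauchy--Schwarz and Minkowski inequalities then give
\begin{align*}
\langle w_p,w_q\rangle&\leq\frac1{\Phi_{j_q}}\Big(\sum_{k<j_p}N_k(s_{j_q}-s_k)^2\Big)^{1/2}
\leq\frac{N_{j_p}^{1/2}(s_{j_q}-s_{j_m})+\Phi_{j_m}}{\Phi_{j_q}}\\
&\leq\Big(\frac{N_{j_p}}{N_{j_m}}\Big)^{1/2}+\frac{\Phi_{j_m}}{\Phi_{j_q}}
\leq2^{-(m-p)/2}+2^{1-(q-m)}\leq4\cdot2^{-(q-p)/4}.
\end{align*}
The Gram matrix of the rows thus has bounded row sums, and is bounded by the Schur test.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:C}
Keep the data of the previous subsection.
\begin{enumerate}
\item If $(\A_0,\Hi_0,D_0)$ is metric and $\Sigma(N,s)<\infty$, then $(\A_n,\Hi_n,D_n)$ is metric for every $n\in\N\cup\{\infty\}$, and
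\[
\lim_{n\to\infty}\Lspec((\A_n,\Hi_n,D_n),(\A_\infty,\Hi_\infty,D_\infty))=0 .
\]
\item Let $\Gamma$ be a subgroup of $G$ such that the groups $\Gamma_n=\Gamma\cap G_n$ increase strictly, and put $N'_n=[\Gamma_n:\Gamma_0]$. Suppose that each $C^*_{\mathrm{red}}(\Gamma_n,\sigma)$ has a character, and that for some $\rho$ every coset in $\Gamma/\Gamma_0$ meets $\{\ell\leq\rho\}$. If $\Sigma(N',s)=\infty$, then $(\A_\infty,\Hi_\infty,D_\infty)$ is not metric.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $n\in\N$ and $a\in X_n$. By Lemma \ref{lem:core}, $E_0a$ lies in the compact set $X_0$. So by Lemma \ref{lem:upper}, $\|a\|\leq R$ for some $R$ independent of $a$. Write
\[
a=\sum_h\lambda(h)a_h,\qquad a_h=E_0(\lambda(h)^*a)\in\A_0,
\]
where $h$ runs over representatives of the finite set $G_n/G_0$. Then $\|a_h\|\leq R$. By Lemma \ref{lem:core} and the Leibniz rule, $\Lip_0(a_h)\leq1+R\,\Lip_n(\lambda(h))$. So the real and imaginary parts of the $a_h$ remain in a compact subset of $\A_0$. Hence $X_n$ is totally bounded.

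Now let $m\leq n\leq\infty$, with $m$ finite, and let $a\in X_n$. Lemmas \ref{lem:core} and \ref{lem:upper} give
\[
E_ma\in X_m\qquad\text{and}\qquad\|a-E_ma\|\leq\sqrt2\sum_{j>m}c_j .
\]
The last bound does not depend on $n$ and tends to $0$ with $m$. So $X_\infty\cup\bigcup_{n\in\N}X_n$ is totally bounded. In particular each $\Lip_n$ has kernel $\R1$, all the triples are metric, and the sequence is tight. The core condition holds, so Theorem \ref{thm:B} gives the convergence.

\medskip

(2) In this part, $\Phi_j$ and $c_j$ are computed from $N'$. Take $(j_p)$ and $w$ from Lemma \ref{lem:select}, and let $\|w\|$ be the operator norm of $w$.

We first construct probability measures $\nu_j$, for $j\geq1$. Choose representatives of $\Gamma_j/\Gamma_0$ in $\{\ell\leq\rho\}$, and let $r,r'$ be independent and uniformly distributed among them. The law of $r^{-1}r'$ is symmetric, is supported in $\{\ell\leq2\rho\}$, and gives equal mass to all cosets in $\Gamma_j/\Gamma_0$. Let $\nu_j$ be this law conditioned on $\Gamma_j\setminus\Gamma_{j-1}$. It is still symmetric, and
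\begin{equation}\label{eq:spread}
\nu_j(g\Gamma_k)\leq\frac{N'_k}{N'_j-N'_{j-1}}\leq\frac{2N'_k}{N'_j}\qquad(k<j,\ g\in\Gamma_j).
\end{equation}

Fix $m\in\N$. Since $\sum_pc_{j_p}=\infty$, there are weights $t_p\in[0,c_{j_p}]$ with sum $1$, of which finitely many are nonzero, and only when $j_p>m$. Choose $n$ at least as large as all these $j_p$, and a character $\kappa$ of $C^*_{\mathrm{red}}(\Gamma_n,\sigma)\subseteq\A_\infty$. The unitaries $u_g=\overline{\kappa(\lambda(g))}\lambda(g)$ form a representation of $\Gamma_n$, and $\kappa(u_g)=1$. Set
\[
b_j=\sum_g\nu_j(g)u_g\quad(1\leq j\leq n),\qquad a=\sum_pt_pb_{j_p}.
\]
These elements are self-adjoint. As $a$ is a convex combination of the $u_g$, and $\kappa(a)=1$, we have
\[
\|a\|=1,\qquad E_ma=0,\qquad\|[M_\ell,a]\|\leq2\rho .
\]

It remains to bound $[M_F,a]$. Let $P_k$ be the projection of $\ell^2(G)$ onto $\ell^2(G_k)$, and put $Q_0=P_0$ and $Q_k=P_k-P_{k-1}$. For $k<j$, \eqref{eq:spread} gives
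\[
\|b_jP_k\|^2=\|P_kE_k(b_j^*b_j)P_k\|\leq\sum_{g^{-1}g'\in\Gamma_k}\nu_j(g)\nu_j(g')\leq\frac{2N'_k}{N'_j}.
\]
Let $F'=\max\{F,s_0\}$, so that $M_{F'}=\sum_ks_kQ_k$ and $\|M_F-M_{F'}\|\leq s_0$. Then $[M_{F'},a]=T-T^*$, where $T$ has blocks $(s_j-s_k)Q_jaQ_k$ for $j>k$, and no others.

If $x\in G_j\setminus G_{j-1}$ and $y\in G_{j-1}$, then $xy^{-1}\in G_j\setminus G_{j-1}$. So, for $j>k$, the block $Q_jaQ_k$ is zero unless $j=j_p$ with $t_p\neq0$, in which case it equals $t_pQ_jb_jQ_k$. Therefore
\[
\|Q_{j_p}TQ_k\|\leq c_{j_p}(s_{j_p}-s_k)\Big(\frac{2N'_k}{N'_{j_p}}\Big)^{1/2}=\sqrt2\,w_p(k)\qquad(k<j_p).
\]
The norm of a block matrix is at most the norm of the matrix of the norms of its blocks. So $\|T\|\leq\sqrt2\|w\|$. By \eqref{eq:split},
\[
\Lip_\infty(a)\leq C:=2\rho+2s_0+2\sqrt2\,\|w\|,
\]
and $C$ does not depend on $m$.

Thus for every $m$ the set $X_\infty$ contains an element $a/C$ at distance $1/C$ from its image under $E_m$. The contractions $E_m$ converge to the identity uniformly on compact sets. So $X_\infty$ is not compact, and the triple is not metric.
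\end{proof}

\begin{corollary}\label{cor:amenable}
Suppose that $G$ is amenable, that $\sigma=1$, that every coset of $G_0$ meets a fixed ball of $\ell$, and that $(\A_0,\Hi_0,D_0)$ is metric. Then $(\A_\infty,\Hi_\infty,D_\infty)$ is metric if, and only if, $\Sigma(N,s)<\infty$. In that case it is the limit of $(\A_n,\Hi_n,D_n)$ for $\Lspec$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:C} with $\Gamma=G$. By amenability, the trivial representation is a character of each $C^*_{\mathrm{red}}(G_n)$.
\end{proof}

For $G_0=\{1\}$, $\ell=0$ and $s_0=0$, this determines exactly which increasing sequences of eigenvalues make the Christensen--Ivan triple \cite{CI} on the C*-algebra of a locally finite group metric. The case $G=\bigoplus_\N\Z/2$ is the Cantor set.

\begin{remark}
Theorem \ref{thm:C} contains \cite[Theorem 4.16]{FLP}. There $G$ is Abelian, $G_n\to G$ for the Hausdorff distance of $\ell$, $\ell$ is proper on each $G_n$, and $\max\{\ell,F\}$ has bounded doubling. After discarding finitely many terms, every coset of $G_0$ meets a fixed ball, and so all the $N_n$ are finite. By \cite[Lemma 4.15]{FLP}, the triples are metric for every cocycle. The case $\sigma=1$ of that lemma and Corollary \ref{cor:amenable} then show that $\Sigma(N,s)<\infty$.
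\end{remark}

In applications we use two simple bounds. Put $\delta_j=s_j-s_{j-1}$. Keeping only the term $k=j-1$ in $\Phi_j$ gives the upper bound below. The lower bound follows from $N_k\leq2^{k-j}N_j$ and $\sum_{i\geq1}i^22^{-i}=6$:
\begin{equation}\label{eq:bounds}
\frac1{\sqrt6\,\max_{k\leq j}\delta_k}\leq c_j\leq\frac{(N_j/N_{j-1})^{1/2}}{\delta_j}.
\end{equation}
In particular, if $s_j$ is proportional to $N_j^\beta$ with $\beta\geq\frac12$, then $c_j=O(N_{j-1}^{-1/2})$. The series then converges, however fast the indices grow.

\begin{corollary}[Bunce--Deddens algebras]\label{cor:BD}
Let $(\alpha_n)$ be a strictly increasing sequence of positive integers, each dividing the next. Let $\Z(\alpha)$ be the group of roots of unity whose order divides some $\alpha_n$. Set
\[
G=\Z(\alpha)\times\Z,\qquad G_n=\{(\zeta,z):\zeta^{\alpha_n}=1\},\qquad\ell(\zeta,z)=\ell_0(\zeta)+|z|,
\]
where $\ell_0$ is a bounded length function on $\Z(\alpha)$ vanishing only at $1$. For any cocycle and any scale, $(\A_\infty,\Hi_\infty,D_\infty)$ is metric if, and only if, $\Sigma(\alpha,s)<\infty$. In that case it is the limit of $(\A_n,\Hi_n,D_n)$ for $\Lspec$. This is always so for $s_n=\alpha_n$.
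\end{corollary}

\begin{proof}
Here $N_n=\alpha_n/\alpha_0$, so $\Sigma(N,s)=\Sigma(\alpha,s)$. If $a\in X_0$ has Fourier coefficients $\hat a$, then $\hat a(1)=0$, and
\[
\sum_{g\in G_0}\ell(g)^2|\hat a(g)|^2=\|[M_\ell,a]\delta_1\|^2\leq1 .
\]
Since $\sum_{g\in G_0\setminus\{1\}}\ell(g)^{-2}<\infty$, the Cauchy--Schwarz inequality shows that $X_0$ is totally bounded even for the $\ell^1$ norm. So the initial triple is metric, and part (1) of Theorem \ref{thm:C} applies.

For the converse take $\Gamma=\Z(\alpha)\times\{0\}$, for which $N'=N$. Each $\Gamma_n$ is cyclic, so $C^*_{\mathrm{red}}(\Gamma_n,\sigma)$ is generated by one unitary and has a character. The last assertion follows from \eqref{eq:bounds}.
\end{proof}

For $\sigma((\zeta,z),(\eta,y))=\eta^z$, the algebra $\A_\infty$ is the Bunce--Deddens algebra associated with $\alpha$, and all Bunce--Deddens algebras arise in this way. The scale $s_n=\alpha_n$ is the one used in \cite{FLP}, where the ratios $\alpha_{n+1}/\alpha_n$ had to be bounded because bounded doubling fails otherwise.

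\begin{corollary}[Noncommutative solenoids]\label{cor:sol}
Let $p\geq2$ and $d\geq1$ be integers, let $G_n=(p^{-n}\Z)^d$ and $G=\Z[1/p]^d$, and let $\ell$ be the restriction of a norm on $\R^d$. Let $\sigma$ be any cocycle, and suppose that the increments $\delta_n$ are nondecreasing. Then $(\A_\infty,\Hi_\infty,D_\infty)$ is metric if, and only if, $\sum_n1/\delta_n<\infty$. In that case it is the limit of $(\A_n,\Hi_n,D_n)$ for $\Lspec$. For $s_n=n^\beta$ with $\beta>0$, these conclusions hold exactly when $\beta>2$.
\end{corollary}

\begin{proof}
Rieffel \cite{R02} proved that, for $\Z^d$ with the restriction of a norm and any cocycle, the finitely supported elements $a$ with $\mu(a)=0$ and $\|[M_\ell,a]\|\leq1$ form a totally bounded set. By Fej\'er averaging over the dual action, the finitely supported elements of $B_0$ are dense in $B_0$ \cite[Lemma 4.12]{FLP}. With \eqref{eq:split}, this shows that the initial triple is metric.

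By \eqref{eq:bounds}, $c_j\leq p^{d/2}/\delta_j$, which gives sufficiency. For necessity take $\Gamma=\Z[1/p]\times\{0\}^{d-1}$. Each $\Gamma_n$ is cyclic, so part (2) of Theorem \ref{thm:C} applies, and the lower bound in \eqref{eq:bounds} for $N'$ concludes the proof.

If $s_n=n^\beta$ with $\beta\geq1$, then $\delta_n$ is nondecreasing and comparable to $n^{\beta-1}$. If $\beta<1$, then $\delta_n\leq1$, and the same lower bound shows that the series diverges.
\end{proof}

\end{document}
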